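\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{mathpazo}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb N}
\newcommand{\IC}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ox}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
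\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\title[Equivariant coarse and groupoid assembly maps]{A direct comparison of the equivariant coarse and groupoid assembly maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of L.~Guo: if a countable group $\Ga$ acts properly, freely and isometrically on a space $X$ with bounded geometry, then the equivariant coarse assembly map of $(X,\Ga)$ is the Baum--Connes assembly map of the groupoid $G(X,\Ga)$ with coefficients in $\ell^\infty(X,\K)^\Ga$. We restrict Kasparov cycles to one isolated unit of the groupoid and write down the inverse of this restriction. The two assembly maps are then indices of the same operator. The argument needs no groupoid localization algebras, no Mayer--Vietoris induction and no reduction to second countable groupoids.
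\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Baum--Connes conjecture \cite{BCH} predicts that the $K$-theory of a reduced group $C^*$-algebra is computed by higher indices of elliptic operators. Two of its extensions concern us here. The \emph{equivariant coarse Baum--Connes conjecture} allows actions that are not cocompact, and its indices lie in the $K$-theory of the equivariant Roe algebra $C^*(X)^\Ga$, see \cite{Roe96,FWY}. The \emph{groupoid Baum--Connes conjecture} replaces the group by a locally compact groupoid, see \cite{Tu00}.

When there is no group action, G.~Skandalis, J.-L.~Tu and G.~Yu \cite{STY}, extending a result of Yu for groups \cite{Yu95}, showed that the first extension is a case of the second. Recently, L.~Guo \cite{Guo} introduced an equivariant coarse groupoid $G(X,\Ga)$ with unit space $\beta(X/\Ga)$ and obtained the corresponding equivariant statement \cite[Theorem 1.1]{Guo}. Our purpose is to give a simpler proof of it.

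\begin{Thm}[Guo; Theorem \ref{thm:main}]\label{thm:intro}
Suppose that a countable discrete group $\Ga$ acts properly, freely and isometrically on a metric space $X$ with bounded geometry, and put $A=\ell^\infty(X,\K)^\Ga$. Then there are canonical vertical isomorphisms for which the diagram
\begin{equation}\label{eq:main}
\begin{tikzcd}[column sep=large]
\lim\limits_{d\to\infty}K_*^\Ga(P_d(X))\arrow[r,"{\mu_{X,\Ga}}"]\arrow[d,"\cong"'] & K_*(C^*(X)^\Ga)\arrow[d,"\cong"]\\
K_*^{\mathrm{top}}(G(X,\Ga),A)\arrow[r,"{\mu_{G(X,\Ga)}}"] & K_*(A\rtimes_rG(X,\Ga))
\end{tikzcd}
\end{equation}
commutes. In particular, $(X,\Ga)$ satisfies the equivariant coarse Baum--Connes conjecture exactly when $G(X,\Ga)$ satisfies the Baum--Connes conjecture with coefficients in $A$.
\end{Thm}

The difficulty lies in the left vertical arrow. In \cite{Guo} it is factored through a localization algebra for \'etale groupoids, built on the dual algebras of Benameur and Roy. One then passes to a second countable groupoid, proves functoriality, excision and homotopy invariance for the new theory, and inducts over the skeleta of a Rips complex. The induction ends with a slice theorem and the Baum--Connes theorem for amenable groupoids.

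Our strategy is to use the coefficient algebra instead of the geometry of the Rips complex. An element of $A$ is determined by its values at the isolated units, and these units form a single orbit with isotropy $\Ga$. A Kasparov cycle over $A$ is therefore a bounded equivariant family $(F_x)_{x\in X}$ of operators on one Hilbert space, together with a module of sections on which the family acts. The key observation is that the choice of this module does not affect the $KK$-class (Lemma \ref{lem:carrier}). Once the module can be enlarged at will, a straight line joins $(F_x)$ to the family of $\Ga$-translates of a single operator. This gives the following result, in which the first variable need not be proper or commutative.

\begin{Thm}[Theorem \ref{thm:res}]\label{thm:intro-res}
Let $B$ be a $G(X,\Ga)$-$C^*$-algebra which is countably generated as a Banach $C(\beta(X/\Ga))$-module, and let $B_o$ be its fiber over the orbit of a point $o\in X$. Then restriction to this fiber is an isomorphism
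\[ \Res: KK_*^{G(X,\Ga)}(B,A)\longrightarrow KK_*^\Ga(B_o,\IC). \]
\end{Thm}

Apart from the constructions that define the two assembly maps, the proof uses one theorem of $KK$-theory: for a \emph{group}, homotopy of cycles is generated by operator homotopies and degenerate cycles (Theorem \ref{thm:oh}). As usual, $K_*^\Ga$ denotes Kasparov's equivariant $K$-homology. Its standard translation into localization algebras is recalled in Remark \ref{rem:loc}.

Several of the ideas have earlier sources. Comparing the two sides by restriction to a point is the method of \cite[Section 4]{STY}. Theorem \ref{thm:intro-res} is an equivariant form of the restriction isomorphism found there, and we claim no novelty for trivial $\Ga$. A related comparison for finite group actions appears in \cite{OY}. Bounded families of cycles and operator homotopies are used in \cite{DA} to treat products of stable coefficient algebras. Lemma \ref{lem:carrier} combines two known devices, countable exhaustion (cf.\ \cite{Ska85}) and mapping cylinders of modules (cf.\ \cite{Par}). For cocompact actions the assembly maps were compared by Roe \cite{Roe02}. A general coarse index theory for \'etale groupoids, which we shall not need, has been developed by Mao \cite{Mao}.

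\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:modules} describes Hilbert $A$-modules and their crossed products by operators indexed by $X$, which gives the right vertical arrow of \eqref{eq:main}. Section \ref{sec:KK} proves Theorem \ref{thm:intro-res} and then Theorem \ref{thm:intro}.

\section{Preliminaries on groupoids and assembly maps}\label{sec:prelim}

Throughout, $(X,d_X)$ and $\Ga$ are as in Theorem \ref{thm:intro}. We write the action on the left; a right action is converted by $\gamma x=x\gamma^{-1}$. Fix a set $D\subseteq X$ of orbit representatives and a point $o\in D$. A bar over a product of sets of operators denotes the closed linear span.

A \emph{$\Ga$-Hilbert space} is a separable Hilbert space with a unitary representation of $\Ga$. We write $\gamma(T)$ for the conjugation action on operators between such spaces. By a \emph{family} we always mean a bounded collection $(T_x)_{x\in X}$ of operators $H\to H'$ satisfying $T_{\gamma x}=\gamma(T_x)$. Families carry pointwise operations and the supremum norm, and we also regard them as $\Ga$-invariant diagonal operators $\ell^2(X,H)\to\ell^2(X,H')$. Since the action is free, every bounded function $D\to\B(H,H')$ extends uniquely to a family.

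Put $\HH=\ell^2(\Ga)\ox\ell^2(\IN)$ and $\K=\K(\HH)$. By the last remark, every $\Ga$-Hilbert space $H$ admits a family $J$ of isometries $J_x:H\to\HH$. Let
\[ A=\ell^\infty(X,\K)^\Ga,\qquad \wh H=\ell^\infty(X,\K(\HH,H))^\Ga \]
be the spaces of families of compact operators. Then $\wh H$ is a Hilbert $A$-module with $\langle\xi,\eta\rangle=\xi^*\eta$.

\subsection{The equivariant coarse groupoid}

The set $(X\times X)/\Ga$ is a groupoid over $X/\Ga$, with $r[x,y]=[x]$, $s[x,y]=[y]$ and $[x,y][y,z]=[x,z]$. Let $\Delta_R=\{(x,y)\mid d_X(x,y)\le R\}$. The groupoid of \cite{Guo} is
\[ G=G(X,\Ga)=\bigcup_{R\ge0}\Omega_R,\qquad \Omega_R=\overline{\Delta_R/\Ga}\subseteq\beta((X\times X)/\Ga),\qquad G^{(0)}=\beta(X/\Ga). \]
We recall its structure. A \emph{partial translation} is a $\Ga$-equivariant bijection $v$ between invariant subsets of $X$ with $\sup_x d_X(vx,x)<\infty$. By freeness, the graphs $\{[vx,x]\}$ of partial translations are exactly the subsets of the sets $\Delta_R/\Ga$ on which $r$ and $s$ are injective. We identify $v$ with the closure of its graph. This is a compact open subset of $G$, on which $r$ and $s$ extend to homeomorphisms onto clopen subsets of $G^{(0)}$. The product of composable elements $g\in v$ and $h\in w$ is the element of $vw$ with source $s(h)$.

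By bounded geometry, the fibers of $r$ and $s$ in $\Delta_R/\Ga$ have bounded size, so a greedy coloring splits $\Delta_R/\Ga$ into finitely many graphs. Thus $G$ is a locally compact Hausdorff \'etale groupoid, and we may fix a countable partition into partial translations
\begin{equation}\label{eq:partition}
G=v_1\sqcup v_2\sqcup\cdots.
\end{equation}
For each $x\in X$, the map $y\mapsto[x,y]$ is a bijection from $X$ onto $r^{-1}([x])$.

Let $E$ be a $C(G^{(0)})$-algebra or a Hilbert module over one. By \eqref{eq:partition}, its pullbacks to $G$ are the $c_0$-sums
\begin{equation}\label{eq:pullback}
s^*E=\bigoplus_n1_{s(v_n)}E,\qquad r^*E=\bigoplus_n1_{r(v_n)}E.
\end{equation}
A continuous $G$-action on $E$ therefore amounts to isomorphisms $1_{s(v)}E\to1_{r(v)}E$, $\xi\mapsto v\cdot\xi$, compatible with restriction and composition of partial translations and, for modules, with the action on the coefficients. We extend these maps by zero to all of $E$. The action on $A$, and likewise on $\wh H$, is given by $(v\cdot\xi)_{vx}=\xi_x$.

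\subsection{Rips complexes}

Let $P_d=P_d(X)$ be the locally finite simplicial complex whose simplices are the subsets of $X$ of diameter at most $d$, and let $t_x\in C_c(P_d)$ be its barycentric coordinates. Let $Y_d$ be the space of probability measures $\nu$ on $G$ which are supported in a single fiber of $r$ and satisfy $g^{-1}h\in\Omega_d$ for all $g,h\in\supp\nu$. It carries the weak-$*$ topology defined by $C_c(G)$, and $G$ acts on it by left translation. The following facts are standard (cf.\ \cite[Section 3]{Tu12}). We include the proof because $G$ need not be second countable.

\begin{Lem}\label{lem:rips}
\begin{enumerate}
\item $Y_d$ is a locally compact, proper, cocompact $G$-space with cutoff function $c(\nu)=\nu(G^{(0)})$, and $C_0(Y_d)$ is countably generated as a Banach $C(G^{(0)})$-module.
\item $K_*^{\mathrm{top}}(G,A)=\lim_{d\to\infty}KK_*^G(C_0(Y_d),A)$.
\end{enumerate}
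\end{Lem}

\begin{proof}
(1) For a compact open set $L\subseteq G$, the function $\lambda_L(\nu)=\nu(L)$ is continuous. The set $Y_d(L)=\{\lambda_L=1\}$ is compact, since it consists of the probability measures $\nu$ on $L$ for which $\nu\times\nu$ is concentrated on the closed set $\{(g,h)\mid r(g)=r(h),\ g^{-1}h\in\Omega_d\}$. The open sets $\{\lambda_L>0\}\subseteq Y_d(L\Omega_d)$ cover $Y_d$. Hence $Y_d$ is locally compact, each $\lambda_L$ has compact support, and each compact subset lies in some $Y_d(L)$. If $\nu,g\nu\in Y_d(L)$, then $g\in LL^{-1}$, so the action is proper. Since $\sum_gc(g^{-1}\nu)=\sum_g\nu(\{g\})=1$, the function $c$ is a compactly supported cutoff function and the action is cocompact. Finally, $\nu$ is determined by its anchor in $G^{(0)}$ and the numbers $\lambda_{v_n}(\nu)$, whose sum is $1$. By the Stone--Weierstrass theorem, the monomials of positive degree in the $\lambda_{v_n}$ generate $C_0(Y_d)$ over $C(G^{(0)})$.

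(2) We must show that each proper cocompact $G$-space $Z$ maps equivariantly to some $Y_d$, uniquely up to homotopy after increasing $d$. Let $c_Z$ be a cutoff function on $Z$ with compact support $C$. The map $z\mapsto\sum_gc_Z(g^{-1}z)\delta_g$ is continuous and equivariant, and it takes values in $Y_d$ once $\Omega_d$ contains the compact set $\{g\mid gC\cap C\neq\emptyset\}$. Two continuous equivariant maps $Z\to Y_d$ send $C$ into a common $Y_d(L)$, so the linear homotopy between them stays in $Y_{d'}$ once $L^{-1}L\subseteq\Omega_{d'}$.
\end{proof}

\subsection{Kasparov cycles}

We use Le Gall's equivariant $KK$-theory \cite{LG}. Let $B$ be a trivially graded $G$-$C^*$-algebra. A \emph{$(B,A)$-cycle} $(\E,F)$ consists of a countably generated Hilbert $G$-$A$-module $\E$, an equivariant $C(G^{(0)})$-linear representation of $B$ on $\E$, which may be degenerate and is omitted from the notation, and an adjointable operator $F$ whose \emph{defects}
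\begin{equation}\label{eq:defects}
[F,b],\qquad(F^2-1)b,\qquad(F-F^*)b,\qquad\big(v_n(F)-1_{r(v_n)}F\big)b\qquad(b\in B,\ n\ge1)
\end{equation}
lie in $\K(\E)$. Here $v(F)\xi=v\cdot F(v^{-1}\cdot\xi)$. By \eqref{eq:pullback}, the last condition is the usual equivariance condition on $r^*\E$. In degree $0$, all modules and submodules are graded, $G$ and $B$ preserve the grading, and $F$ is odd. In degree $1$ there is no grading. We treat both degrees at once.

The group $KK^G_*(B,A)$ consists of cycles modulo homotopy, a homotopy being a $(B,C([0,1],A))$-cycle. A norm-continuous path of operators $F$ defining cycles on a fixed module is an \emph{operator homotopy}, and it gives a homotopy. A cycle is \emph{degenerate} if its defects vanish, and it then represents zero. The same terms apply to $\Ga$-equivariant cycles, where the last defect is $(\gamma(F)-F)b$. We shall use the following classical theorem.

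\begin{Thm}\label{thm:oh}
Let $B'$ be a separable $\Ga$-$C^*$-algebra. On $\Ga$-equivariant $(B',\IC)$-cycles, homotopy is the equivalence relation generated by unitary equivalence, operator homotopy and addition of degenerate cycles.\qed
\end{Thm}

This goes back to Kasparov \cite[\S6, Theorem 1]{Kas}. For noncompact groups see \cite[Remarque 5.11(2)]{BS} or \cite[Proposition 3.8]{Ech}.

\subsection{The two assembly maps}\label{subsec:assembly}

Let $T$ be a multiplier of a $C^*$-algebra $I$ with $T^2-1\in I$ and $T-T^*\in I$. In degree $0$, assume that $T$ is odd for a grading operator which also multiplies $I$. The $K$-theory boundary map gives an index $\Ind_I(T)\in K_*(I)$. It depends only on $T$ modulo $I$, and it is natural for inclusions $I\subseteq I'$ of operator algebras that are both multiplied by $T$ and the grading operator.

A \emph{$P_d$-module} is a $\Ga$-Hilbert space $H$ with a non-degenerate covariant representation of $C_0(P_d)$. An operator $S$ between $P_d$-modules has \emph{finite propagation} if there is $R$ such that $t_xSt_y=0$ whenever $d_X(x,y)>R$. It is \emph{locally compact} if $fS$ and $Sf$ are compact for all $f\in C_c(P_d)$. The Roe algebra $C^*(P_d;H)^\Ga$ is the closure of the invariant, locally compact operators of finite propagation on $H$. The inclusion $X\subseteq P_d$ makes $\ell^2(X,\HH)$ a $P_d$-module, and its Roe algebra is $C^*(X)^\Ga$. Explicitly, $C^*(X)^\Ga$ is the closure of the algebra $\IC[X]^\Ga$ of invariant matrices which are supported in some $\Delta_R$ and have uniformly bounded entries in $\K$.

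To define the equivariant coarse assembly map (see \cite[Section 2]{FWY}), one represents a class in $K_*^\Ga(P_d)=KK_*^\Ga(C_0(P_d),\IC)$ by a $P_d$-module $H$ and an invariant operator $T$ of finite propagation, and sets
\begin{equation}\label{eq:coarse}
\mu_{X,\Ga}[H,T]=(\Ad U)_*\Ind_{C^*(P_d;H)^\Ga}(T)\in K_*(C^*(X)^\Ga).
\end{equation}
Here $U:H\to\ell^2(X,\HH)$ is any equivariant isometry of finite propagation. All such isometries induce the same map, and for ample $H$ this map is the usual identification $K_*(C^*(P_d)^\Ga)\cong K_*(C^*(X)^\Ga)$, see \cite[Chapter 5]{WY}.

To define the groupoid assembly map $\mu_G$ (see \cite{Tu00}), let $(\E,F)$ be a $(C_0(Y_d),A)$-cycle. The module $\N=\E\ox_A(A\rtimes_rG)$ is a completion of $C_c(G,r^*\E)$. The cutoff projection $p(g)=c^{1/2}\,(g\cdot c^{1/2})$ in $C_c(G,r^*C_0(Y_d))$ acts on it by convolution, and
\begin{equation}\label{eq:groupoid}
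\mu_G[\E,F]=[\,p\N,\ p(F\ox1)p\,]\in KK_*(\IC,A\rtimes_rG)=K_*(A\rtimes_rG).
\end{equation}
The last identification sends a cycle $(\M,S)$ to the image of $\Ind_{\K(\M)}(S)$ under the Morita map $K_*(\K(\M))\to K_*(A\rtimes_rG)$. If $\M$ is a closed right ideal of $A\rtimes_rG$, then its linking algebra lies in $M_2(A\rtimes_rG)$, so the Morita map is induced by the inclusion of $\K(\M)=\overline{\M\M^*}$.

\begin{Rem}\label{rem:loc}
In \cite{Guo}, the domain of $\mu_{X,\Ga}$ is written both with $K_*^\Ga(P_d)$ and with the $K$-theory of Yu's localization algebra $C_L^*(P_d)^\Ga$. These are the two standard descriptions of the top row of \eqref{eq:main}. Indeed, by \cite[Theorem 2.11]{FWY} and the diagram following it, for a proper isometric action on a discrete space with bounded geometry the local index map $K_*^\Ga(P_d)\to K_*(C_L^*(P_d)^\Ga)$ is an isomorphism, and in the limit it identifies $\mu_{X,\Ga}$ with evaluation at zero. This fact involves no groupoid. It serves only to translate the statement and is not used below.
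\end{Rem}

\section{Hilbert modules associated with $G(X,\Ga)$}\label{sec:modules}

In this section, we describe equivariant Hilbert $A$-modules and their crossed products in terms of operators on Hilbert spaces.

\subsection{The fiber at an isolated unit}

The unit $[o]$ is isolated, and $\gamma\mapsto[o,\gamma o]$ identifies $\Ga$ with its isotropy group. Let $E$ be a $G$-$C^*$-algebra or a Hilbert $G$-module. Its fiber $E_o=1_{[o]}E$ carries an action of $\Ga$. Each singleton $\{[o,x]\}$ is a partial translation, so for $\xi\in E$ we may put
\[ \xi_x=[o,x]\cdot\xi\in E_o. \]
The map $\xi\mapsto\xi_x$ respects products, adjoints and inner products, and it restricts to an isomorphism $1_{[x]}E\to E_o$. The identities $[o,\gamma x]=[o,\gamma o][o,x]$ and $[o,vx][vx,x]=[o,x]$ give
\begin{equation}\label{eq:covariance}
\xi_{\gamma x}=\gamma(\xi_x),\qquad(v\cdot\xi)_{vx}=\xi_x.
\end{equation}

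\begin{Exa}\label{exa:fibers}
Evaluation at $o$ identifies $A_o$ with $\K$ and $\wh H_o$ with $\K(\HH,H)$, and then $\xi_x$ has its previous meaning. The map $\sum_xt_xx\mapsto\sum_xt_x\delta_{[o,x]}$ is a $\Ga$-equivariant homeomorphism from $P_d$ onto the fiber of $Y_d$ over $[o]$. Hence
\[ C_0(Y_d)_o=C_0(P_d),\qquad c_x=t_x, \]
where the second equality follows from $c([x,o]\nu)=\nu(\{[o,x]\})$.
\end{Exa}

\begin{Lem}\label{lem:modules}
Let $\E$ be a countably generated Hilbert $G$-$A$-module, and let $H$ be the $\Ga$-Hilbert space $\E_o\ox_\K\HH$.
\begin{enumerate}
\item We have $\E_o=\K(\HH,H)$, and $\xi\mapsto(\xi_x)$ identifies $\E$ equivariantly with a closed $G$-invariant submodule of $\wh H$.
\item Every adjointable operator $F$ on $\E$ is multiplication by a unique family $(F_x)$ on $H$, and $\K(\E)=\overline{\E\E^*}$. An equivariant representation of $B$ on $\E$ induces a covariant representation of $B_o$ on $H$, and $b\in B$ acts by the family $(b_x)$.
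\end{enumerate}
\end{Lem}

\begin{proof}
(1) Send $\xi\in\E_o$ to the operator $h\mapsto\xi\ox h$. This map is $\Ga$-equivariant and preserves inner products. It takes $\xi\theta_{h,k}$ to the rank-one operator $\theta_{\xi\ox h,k}$, so its range is $\K(\HH,H)$. For $\xi,\eta\in\E$ we now have $\xi_x^*\eta_x=\langle\xi,\eta\rangle_x$. Together with \eqref{eq:covariance}, this shows that $\xi\mapsto(\xi_x)$ is an equivariant module map into $\wh H$ which preserves the $A$-valued inner products.

(2) The operator $F$ preserves $1_{[x]}\E\cong\K(\HH,H)$, and the adjointable operators on the Hilbert $\K$-module $\K(\HH,H)$ are the elements of $\B(H)$. So there is a unique $F_x$ with $(F\xi)_x=F_x\xi_x$, and $\|F_x\|\le\|F\|$. Uniqueness and \eqref{eq:covariance} give $F_{\gamma x}=\gamma(F_x)$. By (1), the $*$-homomorphism $F\mapsto(F_x)$ is injective, hence isometric, and it sends $\theta_{\xi,\eta}$ to $\xi\eta^*$. Finally, equivariance of a representation gives $(b\xi)_x=b_x\xi_x$.
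\end{proof}

The next lemma is the point at which it matters that $A$ contains \emph{all} families of compact operators.

\begin{Lem}\label{lem:compact}
Every family $S$ of compact operators on a $\Ga$-Hilbert space $H$ has the form $\xi\eta^*$ with $\xi,\eta\in\wh H$.
\end{Lem}

\begin{proof}
The polar decompositions $S_x=w_x|S_x|$ are equivariant by uniqueness. Take $\xi_x=w_x|S_x|^{1/2}J_x^*$ and $\eta_x=|S_x|^{1/2}J_x^*$, where $J$ is a family of isometries $H\to\HH$.
\end{proof}

\subsection{Crossed products and equivariant Roe algebras}

To a section $f\in C_c(G,r^*E)$ we attach the matrix $f(x,y)=f([x,y])_x\in E_o$. Applying $[o,x]$ to the convolution formula
\[ (f*f')([x,z])=\sum_{y\in X}f([x,y])\,\big([x,y]\cdot f'([y,z])\big) \]
gives $(f*f')(x,z)=\sum_yf(x,y)f'(y,z)$. For algebras one obtains $f^*(x,y)=f(y,x)^*$ in the same way. Part (1) below is proved as in \cite{STY,Guo}.

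\begin{Pro}\label{pro:crossed}
\begin{enumerate}
\item Passing to matrices gives an isomorphism $A\rtimes_rG\cong C^*(X)^\Ga$.
\item For $\E\subseteq\wh H$ as in Lemma \ref{lem:modules}, it identifies $\N=\E\ox_A(A\rtimes_rG)$ with
\[ \overline{\E\,C^*(X)^\Ga}\subseteq\B\big(\ell^2(X,\HH),\ell^2(X,H)\big). \]
The operator $F\ox1$ becomes left multiplication by the diagonal operator $(F_x)$, and $f\in C_c(G,r^*B)$ acts by left multiplication by its matrix.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) The sections of $r^*A$ over $v_n$ are the elements of $1_{r(v_n)}A$. Their matrices are exactly the elements of $\IC[X]^\Ga$ supported on $\{(v_nx,x)\}$. By \eqref{eq:partition}, we obtain a $*$-isomorphism $C_c(G,r^*A)\cong\IC[X]^\Ga$.

The reduced norm is the norm of left multiplication on the Hilbert $A$-module $L^2(G,A)$, the completion of $C_c(G,r^*A)$ for the inner product
\[ \langle f,f'\rangle_x=(f^**f')(x,x)=\sum_yf(y,x)^*f'(y,x). \]
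The evaluations $\mathrm{ev}_x:A\to\B(\HH)$ are jointly faithful, so this norm is the supremum of the norms on the spaces $L^2(G,A)\ox_{\mathrm{ev}_x}\HH$. The map $f'\ox h\mapsto(f'(y,x)h)_{y\in X}$ identifies each of these spaces with $\ell^2(X,\HH)$, on which $f$ acts by its matrix. Hence the two norms agree.

(2) The map $\xi\ox S\mapsto\xi S$ preserves inner products and intertwines $F\ox1$ with $(F_x)$. For $f'\in C_c(G,r^*A)$, the vector $\xi\ox f'$ is the section $g\mapsto\xi(r(g))f'(g)$, whose matrix is $(\xi_xf'(x,y))$. The last claim follows because convolution is matrix multiplication.
\end{proof}

\section{Fredholm families and $KK^G$-theory}\label{sec:KK}

In this section, we invert restriction to $[o]$ and then compare the assembly maps. Let $B$ be a $G$-$C^*$-algebra which is generated by a sequence $b^{1},b^{2},\dots$ as a Banach $C(G^{(0)})$-module. In particular, $B_o$ is separable.

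\subsection{Fredholm families and their carriers}

Let $H$ be a $\Ga$-Hilbert space with a covariant representation of $B_o$. By \eqref{eq:covariance}, the families $(b_x)$ define an equivariant representation of $B$ on $\wh H$.

\begin{Def}
A \emph{Fredholm family} on $H$ is a family $F$ of operators on $H$, odd in degree $0$, such that
\begin{equation}\label{eq:family}
[F_x,f],\qquad(F_x^2-1)f,\qquad(F_x-F_x^*)f,\qquad(F_y-F_x)f
\end{equation}
are compact for all $x,y\in X$ and $f\in B_o$. A \emph{carrier} of $F$ is a countably generated closed submodule $\E\subseteq\wh H$ such that
\begin{enumerate}
\item $\E$ is invariant under $G$, $B$, $F$ and $F^*$, and $\E_o=\K(\HH,H)$;
\item all the defects \eqref{eq:defects} of $F$, regarded as families, lie in $\overline{\E\E^*}$.
\end{enumerate}
\end{Def}

Carriers are needed because $\wh H$ is in general not countably generated. Note that $v(F)_{vy}=F_y$. Thus the value at $x$ of any defect is zero or one of the operators \eqref{eq:family}, with $f=b_x$. Conversely, all the operators \eqref{eq:family} arise in this way, since $b\mapsto b_x$ is onto $B_o$ and every $[x,y]$ lies in some $v_n$. By Lemma \ref{lem:modules}, it follows that \emph{the $(B,A)$-cycles are, up to unitary equivalence, exactly the pairs $(\E,F)$ in which $F$ is a Fredholm family and $\E$ is a carrier of $F$.}

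\begin{Lem}\label{lem:carrier}
\begin{enumerate}
\item Any countable set of Fredholm families on $H$ has a common carrier, which may be chosen to contain a given countable subset of $\wh H$.
\item The class $[F]:=[\E,F]\in KK_*^G(B,A)$ does not depend on the carrier $\E$.
\item The class $[F]$ is constant along norm-continuous paths of Fredholm families.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The given families have only countably many defects with $b\in\{b^1,b^2,\dots\}$. By Lemma \ref{lem:compact}, each of these has the form $\xi\eta^*$. Choose a countable set $\Sigma\subseteq\wh H$ which contains all these $\xi$ and $\eta$, contains the given subset, and has dense image in $\K(\HH,H)$ under evaluation at $o$. Enlarge $\Sigma$, keeping it countable, so that it is stable under the $v_n$, the $b^m$, the given families, their adjoints and, in degree $0$, the grading operator.

Let $\E$ be the closed submodule generated by $\Sigma$. It is stable under the same maps, because these are $A$-linear or satisfy $v_n\cdot(\xi a)=(v_n\cdot\xi)(v_n\cdot a)$. Like every closed submodule, it is also stable under $C(G^{(0)})$, which acts by multipliers of $A$. Hence $\E$ is invariant under $B$. It is invariant under $G$ because each partial translation is a finite disjoint union of restrictions of the $v_n$. Each defect is a bounded $C(G^{(0)})$-linear function of $b$, so all defects lie in $\overline{\E\E^*}$.

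(2) By (1), any two carriers lie in a third, so it suffices to compare carriers $\E\subseteq\E'$. Consider the Hilbert $C([0,1],A)$-module
\[ \Z=\{\zeta\in C([0,1],\E')\mid\zeta(0)\in\E\}, \]
on which $G$, $B$, $F$ and $F^*$ act pointwise. It is countably generated, by the constant functions $\xi$ and the functions $\tau\mapsto\tau\xi'$, where $\xi$ and $\xi'$ run through generators of $\E$ and $\E'$. Each defect of $F$ is a norm limit of finite sums of families $\xi\eta^*$ with $\xi,\eta\in\E$. Such a family acts on $\Z$ as the rank-one operator defined by the constant functions $\xi,\eta\in\Z$. Hence the defects are compact on $\Z$, and $(\Z,F)$ is a homotopy from $(\E,F)$ to $(\E',F)$.

(3) Given a path $(F^\tau)_{\tau\in[0,1]}$, choose a common carrier of the $F^\tau$ with $\tau$ rational. By norm continuity it is a carrier of every $F^\tau$, and on it the path is an operator homotopy.
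\end{proof}

\subsection{The restriction isomorphism}

Cutting down by $1_{[o]}$ and tensoring with $\HH$ over $\K$ takes cycles to cycles and homotopies to homotopies. This defines a homomorphism, natural in $B$,
\[ \Res:KK_*^G(B,A)\longrightarrow KK_*^\Ga(B_o,\IC),\qquad\Res[F]=[H,F_o]. \]
In the other direction, given a $\Ga$-equivariant $(B_o,\IC)$-cycle $(H,T)$, we define a family $\wt T$ by
\[ \wt T_x=\gamma(T)\qquad\text{for }x\in\gamma D. \]

\begin{Thm}\label{thm:res}
The map $\Res$ is an isomorphism, with inverse $\Phi[H,T]=[\wt T]$.
\end{Thm}

\begin{proof}
\emph{Step 1. The map $\Phi$ is well defined.}
For $F=\wt T$, the first three operators in \eqref{eq:family} are $\Ga$-translates of defects of $T$, and the last is a difference of two defects of the form $(\gamma(T)-T)f$. Thus $\wt T$ is a Fredholm family. Moreover, if $(H,T)$ is degenerate, then all defects of $\wt T$ vanish and $[\wt T]=0$. The construction respects unitary equivalence and direct sums. Since $T\mapsto\wt T$ is a linear isometry, it takes operator homotopies to norm-continuous paths. By Lemma \ref{lem:carrier}(3) and Theorem \ref{thm:oh}, the class $[\wt T]$ depends only on $[H,T]$.

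\smallskip
\noindent\emph{Step 2. The two compositions.}
Since $\wt T_o=T$, we have $\Res\circ\,\Phi=\mathrm{id}$. Conversely, every element of $KK_*^G(B,A)$ is the class $[F]$ of a Fredholm family. Put $T=F_o$. For $x\in\gamma D$ we have $\wt T_x=F_{\gamma o}$. By \eqref{eq:family}, both $(\wt T_x-F_x)f$ and $f(\wt T_x-F_x)$ are compact for every $f\in B_o$. It follows that
\[ (1-\tau)F+\tau\wt T,\qquad\tau\in[0,1], \]
is a path of Fredholm families. Lemma \ref{lem:carrier}(3) gives $[F]=[\wt T]=\Phi(\Res[F])$.
\end{proof}

\begin{Rem}
The map $\Res$ does not involve $D$, and by \eqref{eq:family} the class $[H,F_x]$ is the same for all $x$. So the isomorphism is canonical. Theorem \ref{thm:oh} is needed in Step 1 because an arbitrary homotopy only produces a module over $\ell^\infty(X,C([0,1],\K))^\Ga$, which is in general larger than $C([0,1],A)$.
\end{Rem}

\subsection{Proof of the main theorem}

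It remains to follow one cycle around the diagram.

\begin{Thm}\label{thm:main}
The maps $\Phi$ induce an isomorphism $\lim_dK_*^\Ga(P_d)\to K_*^{\mathrm{top}}(G,A)$. Under the identification $A\rtimes_rG=C^*(X)^\Ga$ of Proposition \ref{pro:crossed}, we have $\mu_G\circ\Phi=\mu_{X,\Ga}$. In particular, $\mu_{X,\Ga}$ is injective, surjective or bijective if and only if $\mu_G$ is.
\end{Thm}

\begin{proof}
\emph{Step 1. The left vertical arrow.}
By Lemma \ref{lem:rips}(1), Theorem \ref{thm:res} applies to $B=C_0(Y_d)$, and $B_o=C_0(P_d)$ by Example \ref{exa:fibers}. We obtain isomorphisms
\[ \Phi:K_*^\Ga(P_d)\longrightarrow KK_*^G(C_0(Y_d),A). \]
They are compatible with increasing $d$ because their inverses are natural in $B$. The first assertion now follows from Lemma \ref{lem:rips}(2).

\smallskip
\noindent\emph{Step 2. The groupoid assembly map on a cycle.}
Let $(H,T)$ be as in \eqref{eq:coarse}. Since $T$ is invariant, $\wt T_x=T$ for all $x$. Choose a carrier $\E$ of $\wt T$ and put $\N=\overline{\E\,C^*(X)^\Ga}$. As $\sum_xt_x=1$ and $H$ is non-degenerate, the formula
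\[ W:H\longrightarrow\ell^2(X,H),\qquad(Wh)_x=t_x^{1/2}h, \]
defines an equivariant isometry. By Example \ref{exa:fibers}, the matrix of the cutoff projection is $p(x,y)=t_x^{1/2}t_y^{1/2}$, that is, $p=WW^*$. By Proposition \ref{pro:crossed}(2), left multiplication by $W^*$ therefore identifies the cycle in \eqref{eq:groupoid} with $(\M,T')$, where
\[ \M=W^*\N\subseteq\B(\ell^2(X,\HH),H),\qquad T'=W^*\wt TW=\sum_{x\in X}t_x^{1/2}\,T\,t_x^{1/2}. \]
Here the sum converges strongly and $T'$ acts on $\M$ by left multiplication.

For every $x$ we have $\{\xi_x\mid\xi\in\E\}=\K(\HH,H)$. Hence the ranges of the elements of $\N$ span a dense subspace of $\ell^2(X,H)$, and those of the elements of $\M$ span a dense subspace of $H$. An operator on $H$ is thus determined by its action on $\M$. Consequently, with $I=\K(\M)=\overline{\M\M^*}\subseteq\B(H)$, the index of $(\M,T')$ is $\Ind_I(T')$, computed in $\B(H)$.

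\smallskip
\noindent\emph{Step 3. Comparison of the indices.}
Let $J$ be a family of isometries $H\to\HH$. Then $U=JW:H\to\ell^2(X,\HH)$ is an equivariant isometry. It has finite propagation, since $t_x^{1/2}t_y=0$ for $d_X(x,y)>d$. For $\xi\in\E$ and $S\in\IC[X]^\Ga$, the operator
\[ W^*\xi S:\ell^2(X,\HH)\longrightarrow H \]
is invariant and has finite propagation. It is also locally compact, because each $f\in C_c(P_d)$ satisfies $ft_x=0$ for all but finitely many $x$. Such operators span a dense subspace of $\M$. Therefore
\[ I\subseteq C^*(P_d;H)^\Ga\qquad\text{and}\qquad U\M\subseteq C^*(X)^\Ga. \]
So $U\M$ is a closed right ideal of $C^*(X)^\Ga$ which is isomorphic to $\M$ as a Hilbert module. By the description of the Morita map in Section \ref{subsec:assembly} and the naturality of the index,
\[ \mu_G(\Phi[H,T])=(\Ad U)_*\Ind_I(T')=(\Ad U)_*\Ind_{C^*(P_d;H)^\Ga}(T'). \]
Here $T'$ multiplies $C^*(P_d;H)^\Ga$ because it is invariant and has finite propagation. Finally, for $f\in C_c(P_d)$ the operators
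\[ (T'-T)f=\sum_x[t_x^{1/2},T]\,t_x^{1/2}f,\qquad f(T'-T)=\sum_xft_x^{1/2}\,[T,t_x^{1/2}] \]
are finite sums of compact operators. Thus $T'-T\in C^*(P_d;H)^\Ga$, and $T'$ has the same index as $T$. By \eqref{eq:coarse}, we conclude that $\mu_G(\Phi[H,T])=\mu_{X,\Ga}[H,T]$.
\end{proof}

\end{document}
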